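\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Bes}{B^s_{p,p,\ell}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Decay of correlations for the exponential Euclidean field:\\
a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gubinelli, Hofmanov\'a and Rana on the
exponential decay of correlations in the elliptic stochastic quantization of the
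$\exp(\alpha\phi)_2$ model. By the maximum principle, the solution responds to a
change of the noise no more than the free field does. A martingale decomposition
turns this into a covariance bound. The argument covers unbounded Lipschitz
observables and gives the decay of the free field, including the power prefactor.
\end{abstract}

\noindent\textbf{A.M.S. subject classification:} 60H17, 60E15, 81T08

\noindent\textbf{Keywords:} stochastic quantization, H{\o}egh-Krohn model, decay of
correlations, maximum principle, Efron--Stein inequality

\tableofcontents

\section{Introduction}

Stochastic quantization (SQ), which goes back to Parisi and Wu~\cite{PW}, represents
a Euclidean quantum field as a function of a Gaussian noise by means of a stochastic
PDE. In its elliptic version, based on the dimensional reduction of Parisi and
Sourlas~\cite{PS}, a two-dimensional field is obtained from an equation on $\R^4$.
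For the exponential interaction of H{\o}egh-Krohn~\cite{HK} this equation is
\begin{equation}\label{eq:spde}
  (-\Delta+m^2)\varphi+\alpha\exp(\alpha\varphi-\infty)=\xi ,
\end{equation}
with $m>0$, a white noise $\xi$ on $\R^4$, and a Wick renormalization indicated by
$-\infty$. Albeverio, De~Vecchi and Gubinelli~\cite{ADG} solved \eqref{eq:spde} for
$|\alpha|<\alpha_{\max}:=4\pi\sqrt{8-4\sqrt3}$. Their solution $\varphi$ takes values
in a weighted Besov space $\Bes(\R^4)$ with $1<p\le2$, $-1<s<0$ and $\ell>0$. We fix
such an $\alpha$ and any choice of $p,s,\ell$ allowed by that construction.

The mass gap of the two-dimensional model was obtained by Albeverio and
H{\o}egh-Krohn~\cite{AHK} from correlation inequalities. Gubinelli, Hofmanov\'a and
Rana~\cite{GHR} showed that decay of correlations can be derived from the equation
\eqref{eq:spde} itself, and gave two proofs. The first, following an idea of
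Funaki~\cite{Fun}, couples $\varphi$ to two independent solutions. It needs weighted
energy estimates and moment bounds uniform in the regularization. The second truncates
the nonlinearity, proves that the solution map is Malliavin differentiable, and
estimates the derivative by the Feynman--Kac formula. More recent work treats other
models through the Langevin dynamics: see \cite{ABBD} for the sinh-Gordon model and
\cite{DG} for the fractional $\Phi^4_2$ model.

The purpose of this note is to prove the theorem of \cite{GHR} from two elementary
facts.
\begin{description}
\item[Comparison] Adding a function $h$ to the right-hand side of the regularized
equation moves the solution by at most $(-\Delta+m^2)^{-1}|h|$ at every point. This
is the classical maximum principle. The bound is deterministic and does not involve
the renormalization constant.
\item[Resampling] The covariance of two functions of the noise is bounded in terms of
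how much each of them changes when the average of the noise over one small cube is
resampled.
\end{description}
Together they give the following result.

\begin{theorem}\label{thm:main}
Let $F_1,F_2:\Bes(\R^4)\to\R$ be Lipschitz, with constants $L_1,L_2$, and let $f$ be
smooth with support in $B(0,1)$. For all $x_1,x_2\in\R^4$ the random variables
$F_i(f\cdot\varphi(\cdot+x_i))$ are square integrable, and
\begin{equation}\label{eq:main}
  \bigl|\Cov\bigl(F_1(f\cdot\varphi(\cdot+x_1)),F_2(f\cdot\varphi(\cdot+x_2))\bigr)\bigr|
  \le C\,L_1L_2\,\|f\|_{L^\infty}^2\,
  \frac{e^{-m|x_1-x_2|}}{(1+|x_1-x_2|)^{1/2}},
\end{equation}
where $C$ depends only on $m,p,s$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1]{GHR}, which is the bound $Me^{-c|x_1-x_2|}$, with
$c=m$ and $M=CL_1L_2\|f\|_{L^\infty}^2$. The $F_i$ need not be bounded. For
$\alpha=0$ the covariance kernel of $\varphi$ is that of $(-\Delta+m^2)^{-2}$, which
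is of exact order $|x|^{-1/2}e^{-m|x|}$ at infinity by \eqref{eq:bessel}. Hence the
decay in \eqref{eq:main} is optimal among bounds valid for all $|\alpha|<\alpha_{\max}$.
\end{remark}

Both ingredients have a history. That the response of $\varphi$ is dominated by the
free Green function is the idea behind the second proof in \cite{GHR}, where it
appears as a bound on the Malliavin derivative. Lemma~\ref{lem:comparison} is its
finite-difference form. The martingale argument in Lemma~\ref{lem:cov} is the
covariance version of the Efron--Stein inequality~\cite{ES}. It is familiar from
stochastic homogenization, where it is also combined with Green function bounds; see
Gloria and Otto~\cite{GO} and Duerinckx and Gloria~\cite{DuG}. The resulting estimate
is a white noise analogue of inequalities of Newman~\cite{New} and of Bulinski and
Shabanovich~\cite{BS} for associated random variables.

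Our contribution is to combine the two so that only pairs of solutions are ever
compared. The solution is never differentiated with respect to the noise, no a priori
moment bound is needed, and the regularization is removed pathwise before any
expectation is taken. The only result about \eqref{eq:spde} that we import is the
construction of $\varphi$, which is also the starting point of both proofs
in~\cite{GHR}.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:notation} fixes the notation.
In Section~\ref{sec:prelim} we recall how $\varphi$ is constructed and prove the two
lemmas, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.
Appendix~\ref{sec:app} contains two standard estimates, with their proofs.

\subsection{Notations}\label{sec:notation}

\begin{itemize}
\item We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $m,p,s$, and
$a\asymp b$ if also $b\lesssim a$. The inner product of $L^2(\R^4)$ is
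$\langle\cdot,\cdot\rangle$, and $B(x,r)$ is the open ball with centre $x$ and
radius $r$.
\item $\cG>0$ is the Green function of $\cL:=-\Delta+m^2$ on $\R^4$, and
$\cH:=\min(1,\cG)$.
\item With fixed Littlewood--Paley blocks $\Delta_j$ and the weight
$r_\ell(x):=(1+|x|^2)^{-\ell/2}$, the norm of $\Bes=\Bes(\R^4)$ is given by
\[
  \|u\|_{\Bes}^p:=\sum_{j\ge-1}2^{jsp}\,\|r_\ell\,\Delta_ju\|_{L^p}^p .
\]
\item $f\cdot u(\cdot+x)$ is the product of $f$ with the translate of the
distribution $u$. Translations and multiplication by test functions are bounded
operators on $\Bes$.
\item $\mathfrak a$ is a smooth radial function supported in $B(0,1)$ with integral
one, and $\mathfrak a_\varepsilon:=\varepsilon^{-4}\mathfrak a(\cdot/\varepsilon)$.
\end{itemize}

\section{The comparison approach}\label{sec:comparison}

We shall see that a change of the noise near a point $z$ affects the observable at
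$x_i$ in proportion to $\cH(z-x_i)$ at most. The covariance of the two observables is
then bounded by a multiple of the overlap $\int\cH(z-x_1)\cH(z-x_2)\,\dd z$, which
has the decay stated in \eqref{eq:main}.

\subsection{Preliminaries}\label{sec:prelim}

We use the construction of \cite[Theorems~21, 25 and the proof of Theorem~35]{ADG},
in the form recalled in \cite[Section~2.1]{GHR}. There are a deterministic sequence
$\varepsilon\to0$ and deterministic constants $C_\varepsilon$ such that the following
holds for almost every realization of $\xi$.
\begin{itemize}
\item For each $\varepsilon$ in the sequence, the equation
\begin{equation}\label{eq:approx}
  \cL\varphi_\varepsilon+\alpha\exp(\alpha\varphi_\varepsilon-C_\varepsilon)
  =\mathfrak a_\varepsilon*\xi
\end{equation}
has a solution $\varphi_\varepsilon$ which is continuous and grows at most
polynomially. (It is the sum of $(\cG*\mathfrak a_\varepsilon)*\xi$ and a continuous
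remainder $\bar\varphi_\varepsilon$ with $r_\ell\bar\varphi_\varepsilon$ bounded.)
\item $\varphi_\varepsilon\to\varphi$ in $\Bes$, and the limit $\varphi=\Phi(\xi)$ is
a measurable function of $\xi$.
\end{itemize}
By local elliptic regularity $\varphi_\varepsilon$ is smooth. For either sign of
$\alpha$, the nonlinearity $t\mapsto\alpha\exp(\alpha t-C_\varepsilon)$ is
non-decreasing. This is the only property of it that we use.

\begin{lemma}\label{lem:comparison}
Let $N:\R\to\R$ be non-decreasing and $h\in C_c^\infty(\R^4)$. If $u,v\in C^2(\R^4)$
grow at most polynomially and $\cL u+N(u)=\cL v+N(v)+h$, then
$|u-v|\le\cG*|h|$ on $\R^4$.
\end{lemma}

\begin{proof}
Since $|h|$ is Lipschitz with compact support, $\cG*|h|$ is a non-negative $C^2$
function with $\cL(\cG*|h|)=|h|$. The positive function
$\psi(y):=\sum_{j=1}^4\cosh(my_j)$ satisfies $\cL\psi=0$ and grows exponentially.
Thus, for $\delta>0$,
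\[
  U:=u-v-\cG*|h|-\delta\psi
\]
tends to $-\infty$ at infinity and attains its maximum at some point $y$. Suppose that
$U(y)>0$. Then $u(y)>v(y)$ and $\Delta U(y)\le0$, so
\[
  0<\cL U(y)=h(y)-|h(y)|-\bigl(N(u(y))-N(v(y))\bigr)\le0,
\]
a contradiction. Hence $U\le0$. Let $\delta\to0$, and then exchange $u$ and $v$.
\end{proof}

Let $A:\mathcal S'(\R^4)\to\R$ be measurable and let $0\le w\in L^2(\R^4)$. We say
that $w$ \emph{controls} $A$ if
\begin{equation}\label{eq:control}
  |A(\xi')-A(\xi)|\le|\tau|\int_Qw\qquad\text{almost surely}
\end{equation}
whenever $\xi,\xi'$ are white noises on a common probability space and
$\xi'-\xi=\tau\one_Q$ for a deterministic cube $Q$ and a real random variable $\tau$.

\begin{lemma}\label{lem:cov}
If $w_i$ controls $A_i$ for $i=1,2$, then the $A_i(\xi)$ are square integrable and
\[
  |\Cov(A_1(\xi),A_2(\xi))|\le2\langle w_1,w_2\rangle .
\]
\end{lemma}

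\begin{proof}
Assume first that the $A_i(\xi)$ are square integrable. Fix $n$, enumerate the dyadic
cubes of side $2^{-n}$ as $Q_1,Q_2,\dots$, and put $e_k:=|Q_k|^{-1/2}\one_{Q_k}$. The
Wiener integrals $g_k:=\xi(e_k)$ are independent standard Gaussians. With
$\fF_k:=\sigma(g_1,\dots,g_k)$ and $\fF_0$ trivial, set
\[
  d_{i,k}:=\E[A_i(\xi)\mid\fF_k]-\E[A_i(\xi)\mid\fF_{k-1}],\qquad
  A_{i,n}:=\E[A_i(\xi)\mid g_1,g_2,\dots].
\]
Take a standard Gaussian $g'$ independent of $\xi$, and resample the $k$-th coordinate:
\[
  \xi^k:=\xi+(g'-g_k)e_k .
\]
Comparing covariances, we see that the Gaussian family $(\xi^k,g_1,\dots,g_{k-1})$ is
independent of $g_k$ and has the law of $(\xi,g_1,\dots,g_{k-1})$. Therefore $\xi^k$
is a white noise and $\E[A_i(\xi^k)\mid\fF_k]=\E[A_i(\xi)\mid\fF_{k-1}]$. So
$d_{i,k}=\E[A_i(\xi)-A_i(\xi^k)\mid\fF_k]$, and \eqref{eq:control} gives
\[
  \|d_{i,k}\|_{L^2(\mathbb P)}\le\|g'-g_k\|_{L^2(\mathbb P)}\,\langle w_i,e_k\rangle
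  =\sqrt2\,\langle w_i,e_k\rangle .
\]
By the orthogonality of martingale differences and the Cauchy--Schwarz inequality,
\[
  |\Cov(A_{1,n},A_{2,n})|=\Bigl|\sum_k\E[d_{1,k}\,d_{2,k}]\Bigr|
  \le2\sum_k\langle w_1,e_k\rangle\langle w_2,e_k\rangle
  =2\langle\Pi_nw_1,\Pi_nw_2\rangle,
\]
where $\Pi_n$ is the orthogonal projection onto the closed span of the $e_k$. These
spans increase with $n$ and their union is dense in $L^2(\R^4)$. Hence
$\Pi_nw_i\to w_i$ in $L^2(\R^4)$ and, by martingale convergence,
$A_{i,n}\to A_i(\xi)$ in $L^2(\mathbb P)$. This proves the inequality.

It remains to see that square integrability is automatic. If $w$ controls $A$, it
also controls the truncation $A^R:=\max(-R,\min(A,R))$. For an independent copy
$\tilde\xi$ of $\xi$, the first part gives
\[
  \E|A^R(\xi)-A^R(\tilde\xi)|^2=2\Var(A^R(\xi))\le4\|w\|_{L^2}^2 .
\]
By Fatou's lemma $\E|A(\xi)-A(\tilde\xi)|^2<\infty$. By Fubini's theorem,
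$\E|A(\xi)-c|^2<\infty$ for some $c\in\R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Set $A_i(\xi):=F_i(f\cdot\Phi(\xi)(\cdot+x_i))$. Let $\xi,\xi'$ be white noises with
$\xi'-\xi=\tau\one_Q$, and let $\varphi_\varepsilon,\varphi'_\varepsilon$ be the
corresponding solutions of \eqref{eq:approx}. We work on the event of probability one
on which the properties listed in Section~\ref{sec:prelim} hold for both noises. With
$h_\varepsilon:=\tau\,\mathfrak a_\varepsilon*\one_Q$, Lemma~\ref{lem:comparison} gives
\[
  |\varphi'_\varepsilon-\varphi_\varepsilon|\le\cG*|h_\varepsilon| .
\]
By Lemma~\ref{lem:embedding}, $L^q$ embeds in $\Bes$ for some $q\in(1,2)$. Using this
embedding, then Minkowski's integral inequality, and then Lemma~\ref{lem:green}, we get
\begin{equation}\label{eq:chain}
\begin{aligned}
  \|f\cdot(\varphi'_\varepsilon-\varphi_\varepsilon)(\cdot+x_i)\|_{\Bes}
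  &\lesssim\|f\|_{L^\infty}\,\bigl\|\cG*|h_\varepsilon|\bigr\|_{L^q(B(x_i,1))}\\
  &\le\|f\|_{L^\infty}\int\|\cG\|_{L^q(B(x_i-z,1))}\,|h_\varepsilon(z)|\,\dd z\\
  &\lesssim\|f\|_{L^\infty}\int\cH(x_i-z)\,|h_\varepsilon(z)|\,\dd z .
\end{aligned}
\end{equation}
Let $\varepsilon\to0$. On the left, $\varphi_\varepsilon\to\Phi(\xi)$ and
$\varphi'_\varepsilon\to\Phi(\xi')$ in $\Bes$. On the right, $\cH$ is bounded and
$h_\varepsilon\to\tau\one_Q$ in $L^1$. Since $F_i$ is Lipschitz, we obtain
\[
  |A_i(\xi')-A_i(\xi)|\le|\tau|\int_Qw_i,\qquad
  w_i:=C_0L_i\|f\|_{L^\infty}\,\cH(x_i-\cdot)\in L^2(\R^4),
\]
with $C_0$ depending only on $m,p,s$. Thus $w_i$ controls $A_i$. By
Lemma~\ref{lem:cov} the $A_i(\xi)$ are square integrable and, as $\cH$ is even,
\[
  |\Cov(A_1(\xi),A_2(\xi))|\le2C_0^2L_1L_2\|f\|_{L^\infty}^2\,(\cH*\cH)(x_1-x_2).
\]
The second bound of Lemma~\ref{lem:green} now gives \eqref{eq:main}.\qed

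\begin{remark}
The first line of \eqref{eq:chain} passes through the translation invariant norm of
$L^q$. The same proof therefore applies if the localized field is taken to be
$f(\cdot-x_i)\,\varphi$, as in \cite[Remark~1]{GHR}.
\end{remark}

\appendix
\section{Auxiliary results}\label{sec:app}

\begin{lemma}\label{lem:embedding}
There is $q\in(1,2)$, depending only on $p$ and $s$, such that
$\|u\|_{\Bes}\lesssim\|u\|_{L^q}$.
\end{lemma}

\begin{proof}
Since $s<0$, we can choose $q\in(1,p)$ with $\gamma:=4(1/q-1/p)<-s$. Then $q<2$
because $p\le2$. Young's convolution inequality and $r_\ell\le1$ give
$\|r_\ell\Delta_ju\|_{L^p}\lesssim2^{j\gamma}\|u\|_{L^q}$, and
$\sum_{j\ge-1}2^{j(s+\gamma)p}<\infty$.
\end{proof}

\begin{lemma}\label{lem:green}
Let $q$ be as in Lemma~\ref{lem:embedding}. Then $\cH\in L^2(\R^4)$ and, for all
$x\in\R^4$,
\[
  \|\cG\|_{L^q(B(x,1))}\lesssim\cH(x),\qquad
  (\cH*\cH)(x)\lesssim(1+|x|)^{-1/2}e^{-m|x|}.
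\]
\end{lemma}

\begin{proof}
We have $\cL^{-1}=\int_0^\infty e^{-t\cL}\,\dd t$ and
$\cL^{-2}=\int_0^\infty te^{-t\cL}\,\dd t$, where $e^{-t\cL}$ has the kernel
$(4\pi t)^{-2}e^{-m^2t-|x|^2/4t}$. These integrals are modified Bessel functions
\cite[(10.32.10)]{DLMF}:
\begin{equation}\label{eq:bessel}
  \cG(x)=\frac{m\,K_1(m|x|)}{4\pi^2|x|},\qquad
  (\cG*\cG)(x)=\frac{K_0(m|x|)}{8\pi^2}.
\end{equation}
Recall that $K_1(r)\sim1/r$ as $r\to0$, and that $K_0(r)$ and $K_1(r)$ are both
asymptotic to $\sqrt{\pi/(2r)}\,e^{-r}$ as $r\to\infty$
\cite[(10.30.2), (10.25.3)]{DLMF}. Hence
\[
  \cG(x)\asymp|x|^{-2}\quad(|x|\le1),\qquad
  \cG(x)\asymp|x|^{-3/2}e^{-m|x|}\quad(|x|\ge1).
\]
In particular $\cG\in L^1\cap L^q$, since $q<2$, and $\cH\in L^2$, since
$\cH^2\le\cG$.

If $|x|\le2$, then $\|\cG\|_{L^q(B(x,1))}\lesssim1\lesssim\cH(x)$. If $|x|\ge2$, then
$\cG(y)\lesssim\cG(x)\lesssim\cH(x)$ for all $y\in B(x,1)$. This proves the first
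bound. For the second, use $\cH*\cH\le\|\cG\|_{L^1}$ when $|x|\le1$, and
$\cH*\cH\le\cG*\cG$ together with \eqref{eq:bessel} when $|x|\ge1$.
\end{proof}

\end{document}
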